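\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newcommand{\rmks}{\smallskip\noindent{\sc Remarks: }}
\newcommand{\step}[2]{\smallskip\noindent{\sc Step #1: }{\em #2}}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\bH}{\partial_\infty\mathbb H^2}
\newcommand{\Hit}{\mathsf H}
\newcommand{\E}{\mathsf E}
\newcommand{\T}{\mathsf T}
\newcommand{\w}{\mathsf w}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{{\rm d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{A uniform comparison of the Goldman and swapping brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

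\begin{document}

\begin{abstract}
Labourie proved that, at a fixed Hitchin representation and along suitable towers of finite coverings, the Goldman bracket of two multifractions converges to their swapping bracket. We show that, on a closed hyperbolic surface having a point of injectivity radius $r\geq1$, the two brackets of logarithms of cross ratios differ in the mean by at most $Ce^{-r}$, where $C$ is independent of the genus, the rank and the representation. This rate is optimal, and uniformity fails without averaging. We also characterise the sequences of coverings along which convergence holds, and we obtain the Drinfel'd--Sokolov bracket at every Hitchin oper as a limit of Goldman brackets.
\end{abstract}
\maketitle

\section{Introduction}

This article compares two Poisson brackets of cross ratios:
\begin{itemize}
\item the Atiyah--Bott--Goldman bracket \cite{AB,G84,G86} on the Hitchin component $\Hit(n,S)$ of representations of $\pi_1(S)$ in $\mathsf{PSL}_n(\mathbb R)$;
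\item the swapping bracket of Labourie \cite{L18}, which involves only the cyclic order of the circle.
\end{itemize}
Labourie showed that the second is a limit of the first when a fixed representation is restricted to smaller and smaller subgroups. Our main result is an estimate of their difference which holds on all Hitchin components at once. We first recall what is known, and then state our results.

\subsection{The swapping algebra and vanishing sequences}
We write $Xx$ for the ordered pair $(X,x)$ of points of $\bH$, and $[Xx,Yy]$ for the linking number of two pairs \cite[\S2.1]{L18}. For four distinct points this is the algebraic intersection number of the two geodesics. It is antisymmetric, and $[Xx,h]+[xz,h]=[Xz,h]$ for every pair $h$. With the relations $XX=0$, the {\em swapping bracket} is defined by the Leibniz rule and
$$
\{Xx,Yy\}_W=[Xx,Yy]\,Xy\cdot Yx .
$$
A {\em monomial} is a finite product $b=\prod (Xx)^{m_{Xx}}$ over pairs of distinct points, with integer exponents such that $\sum_x m_{zx}=\sum_X m_{Xz}=0$ for all $z$. The pairs which occur are its {\em sides}, and their endpoints are its {\em vertices}. A {\em multifraction} is a linear combination of monomials. The basic monomials are the {\em cross fractions}
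$$
[X;X';x;x']=\frac{Xx\cdot X'x'}{Xx'\cdot X'x}.
$$
If $S=\HH/\Gamma$ is a closed oriented hyperbolic surface, limit curves turn multifractions into smooth functions on $\Hit(n,S)$, and monomials into nowhere vanishing ones. We denote their Goldman bracket by $\{\cdot,\cdot\}_S$.

Throughout, $S_0=\HH/\Gamma_0$ is a fixed closed surface. A nested sequence of finite index normal subgroups $\Gamma_m\subset\Gamma_0$ is {\em vanishing} if every double coset $\langle\alpha\rangle\delta\langle\beta\rangle$ which does not contain $1$ misses $\Gamma_m$ for $m$ large. Put $S_m=\HH/\Gamma_m$. Labourie's theorem \cite[\S6.2]{L18} states that, along a vanishing sequence,
\begin{equation}\label{eq:lab}
\lim_{m\to\infty}\{b_0,b_1\}_{S_m}(\rho)=\{b_0,b_1\}_W(\rho).
\end{equation}
Here the vertices of $b_0$ and $b_1$ are {\em periodic}, that is, fixed by non-trivial elements of $\Gamma_0$, and $\rho$ is a fixed Hitchin representation of one of the groups of the sequence.

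The closest later work is that of Bridgeman and Labourie \cite{BL}. They compute the Goldman bracket of correlation functions of Anosov representations as an integral of a {\em ghost bracket}, which in the projective case is expressed by the swapping bracket (see also \cite{AT}). For a single orbit this integral is a series over $\Gamma$, recalled in Proposition \ref{pro:series}. In another direction, Sun \cite{Sun} constructed the rank $n$ quotient of the swapping algebra, and suggested that the asymptotic behaviour in \eqref{eq:lab} be investigated further.

The estimates in \cite{L18} and \cite{BL} come from the Anosov property, whose constants degenerate when $\rho$ leaves compact sets. Moreover, \eqref{eq:lab} only concerns a submanifold of fixed dimension of $\Hit(n,S_m)$, while the dimension of $\Hit(n,S_m)$ tends to infinity.

\subsection{A comparison uniform in the genus, the rank and the representation}
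Fix $o\in\HH$, let $\nu$ be the visual probability measure seen from $o$, and let
$$
r(S)=\tfrac12\min\{d(o,\gamma o)\mid \gamma\in\Gamma\setminus\{1\}\}
$$
be the injectivity radius of $S$ at $o$. The {\em defect} of two monomials at $\rho\in\Hit(n,S)$ is
$$
\E_{S,\rho}(b_0,b_1)=\frac{\{b_0,b_1\}_S-\{b_0,b_1\}_W}{b_0\,b_1}(\rho).
$$
It is the difference between the two brackets of $\log|b_0|$ and $\log|b_1|$. Taking
\begin{equation}\label{eq:eight}
b_0=[X;X';x;x'],\qquad b_1=[Y;Y';y;y'],
\end{equation}
we view $\E_{S,\rho}$ as a function of eight points, and denote by $\Vert\cdot\Vert_1$ the norm of $L^1(\nu^8)$.

\begin{theo}{\sc [Uniform comparison]}\label{theo:A}
There is a universal constant $C$ such that, for every closed hyperbolic surface $S$ with $r(S)\geq1$, every $n\geq2$ and every $\rho\in\Hit(n,S)$,
$$
\Vert\E_{S,\rho}\Vert_1\leq C\,e^{-r(S)}.
$$
\end{theo}

The hyperbolic metric is auxiliary: no relation between it and $\rho$ is assumed. The estimate uses the positivity of the cross ratio in place of the Anosov constants. Positivity was used earlier by Martone and Zhang \cite{MZ} to obtain systolic inequalities independent of the target group.

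Theorem \ref{theo:A} is a statement of uniform convergence for regularised observables. Let $f_\phi=\int\phi\log|b|\,\dd\nu^4$, where $b$ runs over cross fractions and $\phi$ is bounded and compactly supported in the set of quadruples of distinct points. Define $\{f_\phi,f_\psi\}_W$ by integrating swapping brackets. Then at every point of every $\Hit(n,S)$,
$$
\big|\{f_\phi,f_\psi\}_S-\{f_\phi,f_\psi\}_W\big|\leq C\,\Vert\phi\Vert_\infty\Vert\psi\Vert_\infty\,e^{-r(S)}.
$$
Our second result shows that one can neither improve the rate nor omit the averaging.

\begin{theo}{\sc [Optimality]}\label{theo:B}
\begin{enumerate}
\item There is $c=c(S_0)>0$ such that, for every $n\geq2$ and $R\geq1/c$, there are a finite covering $S$ of $S_0$ with $R\leq r(S)\leq R+1/c$ and $\rho\in\Hit(n,S)$ with
$$
\nu^8\big\{|\E_{S,\rho}|\geq\tfrac12\big\}\geq c\,e^{-r(S)}.
$$
\item There are two cross fractions $b_0,b_1$ with periodic vertices such that, for every vanishing sequence and all large $m$, the function $\rho\mapsto\E_{S_m,\rho}(b_0,b_1)$ is unbounded on $\Hit(2,S_m)$.
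\end{enumerate}
\end{theo}

\subsection{Sequences of coverings}
We obtain the following form of Labourie's theorem. The subgroups need not be nested or normal, and no condition on double cosets is required.

\begin{theo}{\sc [Goldman bracket for arbitrary sequences]}\label{theo:C}
For a sequence of finite index subgroups $\Gamma_m\subset\Gamma_0$, the following are equivalent.
\begin{enumerate}
\item Every non-trivial element of $\Gamma_0$ belongs to $\Gamma_m$ for only finitely many $m$.
\item $\sup_{n\geq2}\ \sup_{\rho\in\Hit(n,S_m)}\Vert\E_{S_m,\rho}\Vert_1$ tends to $0$.
\item Equation \eqref{eq:lab} holds for all $n$, all $\rho\in\Hit(n,S_0)$ and all multifractions.
\item For some $n$ and some $\rho\in\Hit(n,S_0)$, $\E_{S_m,\rho}$ tends to $0$ in measure.
\end{enumerate}
\end{theo}

The implication from (1) to (3) follows directly from the Bridgeman--Labourie series, and we claim no novelty for it.

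\subsection{Opers as limits of Hitchin representations}
Identify smoothly $\bH$ with $\mathbb R/\mathbb Z$. A {\em Hitchin oper} is an operator $D=\partial^n+q_2\partial^{n-2}+\cdots+q_n$ on the circle with trivial projective holonomy, in the component of the oper of the Veronese curve. By \cite[\S10]{L18}, it defines a smooth Frenet curve, hence a value $b(D)$ for every multifraction $b$. Furthermore the Drinfel'd--Sokolov bracket $\{b_0,b_1\}_{DS}$ of two cross fractions with eight distinct vertices equals their swapping bracket \cite[Theorem 10.7.2]{L18}.

Say that Hitchin representations $\rho_m$ {\em converge to} $D$ if $b(\rho_m)\to b(D)$ for all cross fractions with distinct vertices. Since the representation is allowed to vary in Theorem \ref{theo:A}, we can join the two halves of \cite{L18}.

\begin{theo}{\sc [Goldman bracket and opers]}\label{theo:D}
Every Hitchin oper $D$ of order $n$ is the limit of a sequence $\rho_m\in\Hit(n,S_m)$, where the $S_m$ are finite coverings of $S_0$ with $r(S_m)\to\infty$. For every such sequence, we have in $L^1(\nu^8)$
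$$
\lim_{m\to\infty}\frac{\{b_0,b_1\}_{S_m}}{b_0\,b_1}(\rho_m)=\frac{\{b_0,b_1\}_{DS}}{b_0\,b_1}(D).
$$
\end{theo}

\tableofcontents

\section{Multifractions and Hitchin components}

In this section, we recall the properties of limit curves and draw two consequences of positivity. We then write the Goldman bracket as a series.

\subsection{Limit curves}
Let $\mathcal F$ be the manifold of pairs formed by a line and a hyperplane of $\mathbb R^n$ containing it. A Hitchin representation $\rho$ has a continuous equivariant limit curve in the space of full flags, which sends attracting fixed points to attracting flags \cite{L06}. Let $\zeta$ be its projection to $\mathcal F$. Choose a vector $e_z$ and a linear form $\varphi_z$ defining $\zeta(z)$. Then $\varphi_x(e_X)\neq0$ for $X\neq x$, and multifractions are evaluated at $\rho$ by substituting $\varphi_x(e_X)$ for $Xx$.

For $g=Xx$ and $h=Yy$, put
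$$
p_g=\frac{e_X\otimes\varphi_x}{\varphi_x(e_X)},\qquad
\T(g,h)=\tr(p_gp_h)=\frac{Xy\cdot Yx}{Xx\cdot Yy},\qquad F(g,h)=[g,h]\,\T(g,h).
$$
The trace form identifies the cotangent space of $\mathcal F$ at $\zeta(z)$ with the nilradical $\mathfrak n_z$ of the stabiliser of $\zeta(z)$ in $\mathfrak g=\mathfrak{sl}_n(\mathbb R)$. This form vanishes on $\mathfrak n_z\times\mathfrak n_z$. We use three known facts.
\begin{itemize}
\item {\sc Anosov property} \cite{L06}. If $(\gamma_k)$ is a geodesic ray converging to $z$ in a Cayley graph of $\Gamma$, and $A\in\mathfrak n_z$, then $\Ad\rho(\gamma_k)^{-1}A$ tends to $0$ exponentially fast.
\item {\sc Regularity} \cite[Theorem 6.1]{BCLS}. As an element of the space of continuous maps, $\zeta$ depends analytically on $\rho$.
\item {\sc Positivity} \cite{L07,MZ}. If $g$ and $h$ cross, then $0<\T(g,h)<1$.
\end{itemize}
The function $F$ is antisymmetric and $\Gamma$-invariant. Since $\T\in\{0,1\}$ for pairs with a common endpoint, $|F|\leq1$ everywhere. For monomials $b_0=\prod g^{m_g}$ and $b_1=\prod h^{m'_h}$, the Leibniz rule gives
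\begin{equation}\label{eq:w}
\w(b_0,b_1):=\frac{\{b_0,b_1\}_W}{b_0\,b_1}(\rho)=\sum_{g,h}m_gm'_h\,F(g,h).
\end{equation}
In particular $|\w|\leq16$ for two cross fractions.

\subsection{Consequences of positivity}
Both statements below rely on the identity
\begin{equation}\label{eq:coc}
\T(Xx,Yz)\,\T(Xz,Yy)=\T(Xx,Yy).
\end{equation}

\begin{proposition}{\sc [Monotonicity]}\label{pro:mono}
As long as its four vertices remain distinct, a cross fraction is a monotone function of each of them.
\end{proposition}
\begin{proof}
Let $z\neq y$ lie in the same component of $\bH\setminus\{X,Y\}$, with $z$ nearer to $Y$ along this arc. Then $Xz$ and $Yy$ cross, so that $\T(Xx,Yy)/\T(Xx,Yz)\in(0,1)$ by \eqref{eq:coc}. Hence $\T(Xx,Yy)$ is monotone in $y$. The other variables are treated in the same way.
\end{proof}

\begin{proposition}{\sc [Six point formula]}\label{pro:six}
Let $b_0,b_1$ be as in \eqref{eq:eight}, with eight distinct vertices. Assume that $x',x,y,y',X,Y$ are cyclically ordered, and that no side ending at $X'$ or $Y'$ crosses a side of the other cross fraction. Then
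$$
|\w(b_0,b_1)|=\T(Xx,Yy)\,\big(1-\T(Xx',Yx)\big)\,\big(1-\T(Xy,Yy')\big)>0 .
$$
\end{proposition}
\begin{proof}
Four terms remain in \eqref{eq:w}, and they have the same linking number. Up to sign, their sum is
$$
\T(Xx,Yy)-\T(Xx',Yy)-\T(Xx,Yy')+\T(Xx',Yy').
$$
This factors as stated by \eqref{eq:coc}. The three pairs of geodesics in the factors cross.
\end{proof}

\subsection{The Goldman bracket as a series}
For a vertex $z$ of $b_0=\prod g^{m_g}$, let
$$
A_z=\sum_x m_{zx}\,p_{zx}-\sum_X m_{Xz}\,p_{Xz}.
$$
Both sums are traceless. The first has image in $\mathbb Re_z$ and the second vanishes on $\ker\varphi_z$. Thus $A_z\in\mathfrak n_z$. Moreover $\sum_zA_z=0$. We define $B_w$ likewise for the vertices $w$ of $b_1$.

\begin{lemma}\label{lem:rays}
Let $\sigma_z$ be paths from a common point of $\HH$ to the vertices $z$ of $b_0$. Let $\sigma'_w$ be paths from a second point to the vertices $w$ of $b_1$, transverse to the former. Then
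$$
\w(b_0,b_1)=\sum_{z\neq w}(\sigma_z\cdot\sigma'_w)\tr(A_zB_w).
$$
In particular $\w(b_0,b_1)=0$ if $b_0$ and $b_1$ take their vertices among those of two ideal polygons with disjoint interiors.
\end{lemma}
\begin{proof}
Add paths $\sigma_a$ and $\sigma'_{a'}$ to two new distinct points $a,a'$. For $z\neq w$,
$$
(\sigma_z-\sigma_a)\cdot(\sigma'_w-\sigma'_{a'})=[za,wa'].
$$
Since $\tr(A_zB_z)=0$ and $\sum A_z=\sum B_w=0$, the sum in the statement equals $\sum_{z,w}[za,wa']\tr(A_zB_w)$. Expand $A_z$ and $B_w$. For $g=Xx$ and $h=Yy$, the coefficient of $m_gm'_h\T(g,h)$ is
$$
[Xa,Ya']-[Xa,ya']-[xa,Ya']+[xa,ya']=[g,h].
$$
For the last assertion, draw the paths inside the polygons.
\end{proof}

Up to conventions, the next formula is the single orbit case of the main theorem of Bridgeman and Labourie \cite{BL}. We include a proof in the form that we need.

\begin{proposition}{\sc [Bridgeman--Labourie series]}\label{pro:series}
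For all monomials $b_0,b_1$ and all $\rho\in\Hit(n,S)$, we have an absolutely convergent expansion
$$
\frac{\{b_0,b_1\}_S}{b_0\,b_1}(\rho)=\sum_{\gamma\in\Gamma}\w(b_0,\gamma b_1).
$$
\end{proposition}
\begin{proof}
The cotangent space of $\Hit(n,S)$ at $\rho$ is $H_1(S;\mathfrak g_\rho)$, and the Poisson tensor is the intersection pairing built with the trace form \cite[\S3]{G86}. We look for cycles representing $\dd\log|b_0|$ and $\dd\log|b_1|$.

Take a cell decomposition of $S$ with one vertex and one face. Its $1$-skeleton and that of the dual decomposition lift to two Cayley graphs of $\Gamma$. In the first one, choose a geodesic ray $\sigma_z=(\gamma_k)_{k\geq0}$ from $1$ to each vertex $z$ of $b_0$.

Consider an analytic variation of $\rho$, with cocycle $u(\gamma)=\dot\rho(\gamma)\rho(\gamma)^{-1}$. Choose $M_z\in\mathfrak g$ inducing $\dot\zeta(z)$. We may assume that $\dot e_z=M_ze_z$ and $\dot\varphi_z=-\varphi_zM_z$. The logarithmic derivative of $Xx$ is then $\tr(p_{Xx}(M_X-M_x))$, so that
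$$
\dd\log|b_0|(u)=\sum_z\langle A_z,\dot\zeta(z)\rangle .
$$
Differentiating $\zeta(z)=\rho(\gamma_k)\zeta(\gamma_k^{-1}z)$ gives
$$
\langle A_z,\dot\zeta(z)\rangle=\tr(A_zu(\gamma_k))+\big\langle\Ad\rho(\gamma_k)^{-1}A_z,\dot\zeta(\gamma_k^{-1}z)\big\rangle .
$$
By regularity $\dot\zeta$ is bounded, so the last term tends to $0$ by the Anosov property. Hence
\begin{equation}\label{eq:diff}
\dd\log|b_0|(u)=\sum_z\sum_{k\geq0}\tr\big(A_z(u(\gamma_{k+1})-u(\gamma_k))\big).
\end{equation}

The locally finite chain $c=\sum_z\sigma_z\otimes A_z$ is a cycle, since $\sum A_z=0$. For every edge $e$, the Anosov property gives
\begin{equation}\label{eq:l1}
\sum_{\gamma\in\Gamma}\Vert\Ad\rho(\gamma)^{-1}c(\gamma e)\Vert<\infty .
\end{equation}
Thus $\sum_\gamma\gamma c$ converges and defines a twisted cycle $\bar c$ on $S$. By \eqref{eq:diff}, it represents $\dd\log|b_0|$. The same construction in the dual graph gives $c'$ and $\bar c'$ for $b_1$. Then $\bar c\cdot\bar c'=\sum_\gamma c\cdot\gamma c'$. The convergence is absolute, the series being dominated by finitely many products of two sums of the form \eqref{eq:l1}. Finally $c\cdot\gamma c'=\w(b_0,\gamma b_1)$ by Lemma \ref{lem:rays}, because two rays with the same endpoint contribute nothing.
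\end{proof}

\section{The uniform estimate}\label{sec:unif}

In this section, we prove Theorem \ref{theo:A}. The terms of the series are not bounded one by one. Instead, monotonicity reduces their sum to a packing problem for the orbit of $o$, in which $\rho$ no longer appears. The letter $C$ denotes universal constants, and $\nu_q$ is the visual probability measure seen from $q$. In the upper half plane, if $q=a+iv$,
$$
\dd\nu_q(t)=\frac1\pi\,\frac{v\,\dd t}{(t-a)^2+v^2}.
$$

\subsection{A packing lemma}
Put $\psi(\lambda)=\min(\lambda^{1/2},\lambda^{3/2})$.

\begin{lemma}\label{lem:pack}
Let $r\geq1$. Let $\mathcal O$ be a subset of the upper half plane whose points are at distance at least $2r$ from each other and from $i$. Let $M\geq1$ and let $I\subset[-M,M]$ be an interval. Then
$$
\sum_{q\in\mathcal O,\ \im q\leq1}\im(q)\,\nu_q(I)\big(1-\nu_q(I)\big)\leq C\big(e^{-r}+\psi(Me^{-r})\big).
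$$
\end{lemma}
\begin{proof}
Put $\lambda=Me^{-r}$. For $k\geq0$, the $k$-th {\em layer} consists of the points $q=a+iv$ of $\mathcal O$ with $e^{-k-1}<v\leq e^{-k}$. Two points of this layer satisfy
$$
\cosh2r\leq\frac{(a-a')^2}{2vv'}+\cosh1 .
$$
Since $\cosh2r-\cosh1\geq e^{2r}/4$, their real parts are at least $s_k:=e^{r-k}/4$ apart. The inequality $d(q,i)\geq2r$ gives
\begin{equation}\label{eq:height}
v\,e^{2r}\leq a^2+2 .
\end{equation}

\step{1}{Points with $|a|\leq2M$.}
By \eqref{eq:height}, they occur only in layers with $e^{-k}\leq\min(1,17\lambda^2)$. Let $\delta$ be the distance from $a$ to the endpoints of $I$. The interval $(a-\delta,a+\delta)$ lies in $I$ or in its complement, and therefore
$$
\nu_q(I)(1-\nu_q(I))\leq\min(1,v/\delta).
$$
For each integer $j\geq0$, at most four points of the $k$-th layer satisfy $js_k\leq\delta<(j+1)s_k$. For these $v/\delta\leq2/j$, and only the values $j\leq3M/s_k=12\lambda e^k$ occur. Hence the layer contributes at most
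$$
Ce^{-k}\Big(1+\sum_{1\leq j\leq12\lambda e^k}\frac1j\Big)\leq C\big(e^{-k}+\lambda^{1/2}e^{-k/2}\big).
$$
The sum over the allowed layers is at most $C\psi(\lambda)$.

\step{2}{Points with $|a|>2M$.}
Here $\nu_q(I)\leq3Mv/a^2$. By \eqref{eq:height} we have $a^2\geq\frac23ve^{2r}\geq s_k^2$, so that $|a|\geq A:=\max(2M,s_k)$. Summing over the $k$-th layer,
$$
\sum\frac1{a^2}\leq2\Big(\frac1{A^2}+\frac1{As_k}\Big)\leq\frac{2}{Ms_k}.
$$
The layer contributes at most $6e^{-2k}/s_k=24e^{-r-k}$, and the sum over $k$ is at most $Ce^{-r}$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:A}}
By Proposition \ref{pro:series}, it is enough to prove the following statement, in which there is no cancellation between the terms.

\begin{theorem}\label{theo:abs}
Let $r=r(S)\geq1$, let $\rho\in\Hit(n,S)$, and let $b_0,b_1$ be as in \eqref{eq:eight}. Then
$$
\sum_{\gamma\in\Gamma\setminus\{1\}}\int|\w(b_0,\gamma b_1)|\,\dd\nu^8\leq Ce^{-r}.
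$$
\end{theorem}
\begin{proof}
Put $\mathcal O=\Gamma o\setminus\{o\}$. For a function $\Phi$ of $(X,x,Y,y)$, let
$$
\Delta_y\Phi=\Phi(X,x,Y,y)-\Phi(X,x,Y,y').
$$
Define $\Delta_X,\Delta_x,\Delta_Y$ similarly, and let $\Delta$ be the product of the four operators. Then \eqref{eq:w} reads $\w=\Delta F$.

Let $q=\gamma o\in\mathcal O$. Denote by $\Vert\cdot\Vert_{(q)}$ the $L^1$ norm when $X,X',x,x'$ have law $\nu$ and $Y,Y',y,y'$ have law $\nu_q$, all independently. The term of index $\gamma$ in the theorem is $\Vert\Delta F\Vert_{(q)}$. Each of the four difference operators has norm at most $2$.

\step{1}{Cutting along the bisector.}
Let $P_q=\dd\nu_q/\dd\nu$. The set $\{P_q>1\}$ is the arc bounded by the bisector of $o$ and $q$, on the side of $q$. Call $X$ or $x$ {\em stray} if it lies in this arc, and call $Y$ or $y$ {\em stray} if it lies outside it. For a subset $V$ of the four variables, let $\chi_V$ be the indicator of the event that all the variables of $V$ are stray.

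If no variable is stray, then $F(Xx,Yy)=0$. Thus
$$
F=\sum_{V\neq\emptyset}(-1)^{|V|+1}\chi_VF .
$$
If $V$ contains $Y$ but not $y$, then $\chi_V$ commutes with $\Delta_y$, and
$$
\Vert\Delta(\chi_VF)\Vert_{(q)}\leq8\,U(q),\qquad U(q):=\Vert\chi_{\{Y\}}\Delta_yF\Vert_{(q)} .
$$
If $V$ contains $y$ but not $Y$, the same holds with $F(Xx,Yy)$ replaced by $F(xX,yY)$, which is the function attached to the contragredient representation. If $V$ contains both, then
$$
\Vert\Delta(\chi_VF)\Vert_{(q)}\leq16\,L(q),\qquad L(q):=\Vert\chi_{\{Y,y\}}F\Vert_{(q)} .
$$
If $V\subset\{X,x\}$, translate by $\gamma^{-1}$ and exchange the two geodesics. This leads to one of the previous cases, for the point $\gamma^{-1}o$. It therefore suffices to bound $\sum_{\mathcal O}U(q)$ and $\sum_{\mathcal O}L(q)$ by $Ce^{-r}$.

\step{2}{The sum of the $U(q)$.}
Writing $\dd\nu_q(Y)=P_q(Y)\,\dd\nu(Y)$, we get $\sum_qU(q)=\int\Sigma(X,x,Y)\,\dd\nu^3$, where
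$$
\Sigma(X,x,Y)=\sum_{q\in\mathcal O,\ P_q(Y)\leq1}P_q(Y)\iint|f(y)-f(y')|\,\dd\nu_q(y)\,\dd\nu_q(y')
$$
and $f(y)=F(Xx,Yy)$. The function $f$ does not depend on $q$.

Use the half plane model in which $o=i$ and $Y=\infty$. Then $P_q(Y)=\im q$. The function $f$ vanishes outside the bounded interval with endpoints $X$ and $x$. Inside this interval it has constant sign, is bounded by $1$, and is monotone by Proposition \ref{pro:mono}. Up to finitely many points, the sets $I_t=\{|f|>t\}$ are thus intervals contained in $[-M,M]$, where $M=\max(1,|X|,|x|)$. Moreover
$$
\iint|f(y)-f(y')|\,\dd\nu_q(y)\,\dd\nu_q(y')=2\int_0^1\nu_q(I_t)\big(1-\nu_q(I_t)\big)\,\dd t .
$$
By Lemma \ref{lem:pack}, $\Sigma(X,x,Y)\leq C(e^{-r}+\psi(Me^{-r}))$.

We now integrate in $X$ and $x$, for $Y$ fixed. For all $t>0$ we have $\nu^2\{M\geq t\}\leq2/t$. Hence
$$
\int\psi(Me^{-r})\,\dd\nu^2=\int_0^\infty\psi'(t)\,\nu^2\{M\geq te^r\}\,\dd t\leq2e^{-r}\int_0^\infty\frac{\psi'(t)}{t}\,\dd t=8e^{-r}.
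$$
It follows that $\sum_qU(q)\leq Ce^{-r}$.

\step{3}{The sum of the $L(q)$.}
Put $\epsilon=e^{-d(o,q)/2}$, and use the model in which $o=i\epsilon$ and $q=i/\epsilon$. The variables $Y,y$ are stray when they lie in $[-1,1]$, and the density of $\nu_q$ is at most $\epsilon$.

Let $\mu=\min(|Y|,|y|)$. If $Xx$ crosses $Yy$, then $\max(|X|,|x|)\geq\mu$. For fixed $Y$ and $y$, this event has probability at most $\min(1,2\epsilon/\mu)\leq(2\epsilon/\mu)^{1/2}$. Therefore
$$
L(q)\leq\epsilon^2\iint_{[-1,1]^2}(2\epsilon/\mu)^{1/2}\,\dd Y\dd y\leq Ce^{-\frac54d(o,q)}.
$$

Consider two points of $\mathcal O$ whose distances to $o$ lie in $[k,k+1)$. They are seen from $o$ under an angle $\vartheta$ with
$$
\cosh2r\leq\cosh1+2\sinh^2(k+1)\sin^2(\vartheta/2).
$$
Such points exist only if $k>2r-1\geq r$, and by this inequality there are at most $Ce^{k-r}$ of them. Thus $\sum_qL(q)\leq C\sum_{k\geq0}e^{-r-k/4}\leq Ce^{-r}$.
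\end{proof}

\rmks
\begin{enumerate}
\item The proof of Theorem \ref{theo:abs} applies to every $\Gamma$-invariant cross ratio having the positivity property.
\item For two new points $A,a$, a monomial can be written $\prod[X;A;x;a]^{m_{Xx}}$, and $\E_{S,\rho}$ turns products into sums in each argument. Theorem \ref{theo:A} therefore extends to any two monomials whose vertices are all drawn independently, with the constant $C\sum|m_g|\sum|m'_h|$. We make no uniform claim for two monomials constrained to share a vertex.
\end{enumerate}

\section{Optimality}

In this section, we prove Theorem \ref{theo:B}. Both examples are obtained by pinching simple closed geodesics in a suitable covering.

\subsection{Schottky subgroups and pinching}
Half planes are taken closed in $\HH\cup\bH$. We say that $\gamma_1,\ldots,\gamma_N\in\Gamma_0$ are {\em in Schottky position} if there are $2N$ pairwise disjoint half planes $H_j^\pm$ such that $\gamma_j$ maps the complement of $H_j^-$ into $H_j^+$. They then freely generate a group $\Lambda$. Its {\em standard fundamental domain} is the closure of the complement of the half planes $H_j^-$ and $\gamma_j(\HH\setminus H_j^-)$.

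By Scott's theorem \cite{Sc}, every finitely generated subgroup of $\Gamma_0$ is an intersection of finite index subgroups. So there is a decreasing sequence of finite index subgroups $\Gamma_m$ with intersection $\Lambda$.

\begin{lemma}\label{lem:scott}
Assume that the axes $g_j$ of the $\gamma_j$ are pairwise disjoint. Let $B\subset\HH$ be a compact set disjoint from the $H_j^\pm$. For $m$ large, the $g_j$ project to $N$ disjoint simple closed geodesics of $S_m$, and no lift of these geodesics other than the $g_j$ meets $B$.
\end{lemma}
\begin{proof}
Let $\delta\in\Lambda$ be a non-trivial reduced word which does not end with $\gamma_k^{\pm1}$. Then $\delta g_k$ lies in the half plane attached to the first letter of $\delta$. Hence it misses $B$, and it misses $g_j$ if this letter is not $\gamma_j^{\pm1}$. Consequently, for any $\delta\in\Lambda$, the geodesic $\delta g_k$ meets $B$ only if $\delta\in\langle\gamma_k\rangle$, and meets $g_j$ only if moreover $j=k$.

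The elements $\delta\in\Gamma_0$ such that some $\delta g_k$ meets $B\cup g_1\cup\cdots\cup g_N$ lie in finitely many double cosets $\Lambda\delta\Lambda$. Those different from $\Lambda$ miss $\Gamma_m$ for $m$ large.
\end{proof}

\begin{lemma}\label{lem:connect}
There is $C_0=C_0(S_0)$ with the following property. Given half planes $H^\pm$ and points $p^\pm\in\HH$ on their boundaries, some $\gamma\in\Gamma_0$ maps the complement of $H^-$ into $H^+$ and satisfies $d(\gamma p^-,p^+)\leq C_0$.
\end{lemma}
\begin{proof}
Take an element with repelling point inside $H^-$ and attracting point inside $H^+$. A high power of it maps the closure of the complement of $H^-$ into the interior of $H^+$. This condition is open in the data. The problem is invariant under $\Gamma_0\times\Gamma_0$, which acts cocompactly on the space of data.
\end{proof}

Recall that an {\em $n$-Fuchsian} representation is the composition of a Fuchsian one with the irreducible representation of dimension $n$. Its function $\T$ is the $(n-1)$-th power of the classical cross ratio.

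\begin{lemma}{\sc [Pinching]}\label{lem:pinch}
Let $X,Y,z,w$ be cyclically ordered. Consider a sequence of $n$-Fuchsian representations for which the hyperbolic length $\ell$ of an element $\eta$ tends to $0$. Then $\T(Xz,Yw)$ tends to $0$ if the axis of $\eta$ joins the arcs $(X,Y)$ and $(z,w)$. It tends to $1$ if this axis joins $(Y,z)$ and $(w,X)$.
\end{lemma}
\begin{proof}
We may take $n=2$. In the first case, choose projective coordinates in which $\eta^{\pm1}$ acts by $t\mapsto e^\ell t$ and $Y<z<0<w<X$. There is an integer $k$, depending only on the action on the circle, such that $X\leq e^{k\ell}w$. Hence
$$
\T(Xz,Yw)=\frac{X-w}{X-z}\cdot\frac{Y-z}{Y-w}\leq1-e^{-k\ell}.
$$
The second case follows from the first, since $\T(Xz,Yw)+\T(Xz,wY)=1$.
\end{proof}

\subsection{The rate: proof of Theorem \ref{theo:B}\,(1)}
We work in the disk model with $o=0$, and $R$ is large. Positive constants $c_i$ depend only on $S_0$.

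\step{1}{The group.}
Define $\theta$ by $\sin\theta=1/\cosh R$. Put $t_j=\pi/4+4j\theta$ for $1\leq j\leq N$, where $N$ is maximal with $t_N+3\theta<3\pi/4$. Thus $N-1\geq c_1e^R$. We introduce
\begin{itemize}
\item the half plane $H_j^\pm$ with arc of angles $\pm[t_j-\theta,t_j+\theta]$, which is at distance $R$ from $o$, and its point $p_j^\pm$ closest to $o$;
\item the gap $G_j^\pm$, which is the arc of angles $\pm(t_j+\theta,t_j+3\theta)$;
\item the arcs $K=(-\pi/4,\pi/4)$ and $K'=(3\pi/4,5\pi/4)$.
\end{itemize}
Lemma \ref{lem:connect} provides $\gamma_1,\ldots,\gamma_N$ in Schottky position, with $d(\gamma_jp_j^-,p_j^+)\leq C_0$. Their axes are disjoint. The standard fundamental domain $P$ of $\Lambda$ contains the ball of radius $R$ about $o$, and $d(o,\gamma_jo)\leq2R+C_0$. For $\Gamma_m$ as above and $m$ large, we thus have $R\leq r(S_m)\leq R+C_0/2$.

\step{2}{The configurations.}
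Let $j<N$, and write $\gamma=\gamma_j$ and $\eta=\gamma_{j+1}$. Let $\mathcal B_j$ be the set of configurations with distinct points such that
$$
X\in\gamma G_{j+1}^-,\qquad Y\in\gamma^{-1}G_{j+1}^+,\qquad X',x,Y',y\in K,\qquad x',y'\in K'.
$$
These sets are disjoint, since $X\in H_j^+$.

The gap $G_{j+1}^-$ has length $2\theta$ and lies within an angle $7\theta$ of $p_j^-$. Since $1-|p_j^-|$ is comparable to $\theta$, the visual measure of this gap from $p_j^-$ is at least $c_2$. As $d(\gamma^{-1}o,p_j^-)\leq R+C_0$, we get
$$
\nu(\gamma G_{j+1}^-)=\nu_{\gamma^{-1}o}(G_{j+1}^-)\geq c_2e^{-R-C_0}.
$$
The same bound holds for $\gamma^{-1}G_{j+1}^+$. Therefore $\mathcal B=\bigcup\mathcal B_j$ has measure at least $c_3e^{-R}$.

\step{3}{On $\mathcal B_j$, we have $\w(b_0,\delta b_1)=0$ for $\delta\in\Lambda\setminus\{1,\gamma\}$.}
The vertices of $b_0$ span a quadrilateral inside the convex set $P\cup\gamma P$. Those of $\delta b_1$ span one inside $\delta P\cup\delta\gamma^{-1}P$. Their interiors are disjoint unless $\delta\in\{1,\gamma,\gamma^2\}$. Furthermore, the vertices of $\gamma b_1$ lie in the arc $[\pi/4,3\pi/4]$, and those of $\gamma^{-1}b_0$ lie in the opposite arc. Hence $\w(b_0,\gamma^2b_1)=\w(\gamma^{-1}b_0,\gamma b_1)=0$.

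\step{4}{The remaining term.}
By the last observation, the sides $X'x$ and $X'x'$ cross no side of $\gamma b_1$, and the sides $Y'y$ and $Y'y'$ cross no side of $\gamma^{-1}b_0$. Outside $H_j^-$, the points $y,\gamma^+,\eta^+,y',\gamma^{-1}X,\eta^-$ occur in this order. Applying $\gamma$, we obtain the cyclic order
$$
x,\ \gamma y,\ \gamma^+,\ \gamma\eta^+,\ \gamma y',\ X,\ \gamma\eta^-,\ \eta^+,\ \gamma Y,\ x',\ \eta^-,\ \gamma^-.
$$
Write $\bar Y,\bar y,\bar y'$ for $\gamma Y,\gamma y,\gamma y'$. Proposition \ref{pro:six} gives
$$
|\w(b_0,\gamma b_1)|=\T(Xx,\bar Y\bar y)\big(1-\T(Xx',\bar Yx)\big)\big(1-\T(X\bar y,\bar Y\bar y')\big).
$$

Fix $m_0$ for which the conclusion of Lemma \ref{lem:scott} holds. Take $n$-Fuchsian representations of $\Gamma_{m_0}$ for which the lengths of the $N$ disjoint simple closed curves tend to $0$. Lemma \ref{lem:pinch}, applied respectively to $\gamma$, $\eta$ and $\gamma\eta\gamma^{-1}$, shows that the three factors tend to $1$. We fix one of these representations $\rho$ such that $|\w(b_0,\gamma b_1)|>3/4$ on at least half of $\mathcal B$, in measure.

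\step{5}{Conclusion.}
For $m\geq m_0$, Proposition \ref{pro:series} and Step 3 give, on $\mathcal B_j$,
$$
\E_{S_m,\rho}(b_0,b_1)=\w(b_0,\gamma_jb_1)+\sum_{\delta\in\Gamma_m\setminus\Lambda}\w(b_0,\delta b_1).
$$
The last sum tends to $0$ pointwise as $m\to\infty$, since the series over $\Gamma_{m_0}$ converges absolutely. For $m$ large, $|\E_{S_m,\rho}|\geq1/2$ on at least a quarter of $\mathcal B$. \qed

\subsection{Averaging is needed: proof of Theorem \ref{theo:B}\,(2)}
Let $\gamma\in\Gamma_0$ be primitive. Choose closed arcs $J_1,J_2,J_3$ avoiding $\gamma^\pm$ such that the arcs $\gamma^kJ_i$ are pairwise disjoint, with $J_1$ on one side of the axis of $\gamma$ and $J_2,J_3$ on the other. Choose $\alpha_i\in\Gamma_0$ with both fixed points inside $J_i$, all of whose non-trivial powers map the complement of $J_i$ into $J_i$. Let $\Pi$ be the open ideal pentagon with vertices $\gamma^\pm$, $v=\alpha_1^+$, $x=\alpha_2^+$ and $y=\alpha_3^+$.

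\step{1}{For $m$ large, if $\delta\in\Gamma_m$ and $\delta\Pi$ meets $\Pi$, then $\delta\in\langle\gamma\rangle$.}
The pentagon lies within bounded distance of the union of the axes of $\gamma,\alpha_1,\alpha_2,\alpha_3$. Hence the $\delta\in\Gamma_0$ with $\delta\Pi\cap\Pi\neq\emptyset$ lie in finitely many double cosets $\langle\alpha\rangle\delta\langle\beta\rangle$, with $\alpha,\beta$ among these four elements. Since the sequence is vanishing, we may assume that $\delta\in\langle\alpha\rangle\langle\beta\rangle$.

For $a\neq0$, the vertices of $\alpha_i^a\Pi$ lie in a subarc of $J_i$ having $\alpha_i^+$ as an endpoint. So $\alpha_i^a\Pi$ misses all the $\gamma^k\Pi$, and all the $\alpha_j^k\Pi$ with $j\neq i$. The claim follows.

In particular the axis of $\gamma$, which lies in $\Pi$, projects to a simple closed geodesic of $S_m$. Its length $\ell$ takes arbitrarily small values on $\Hit(2,S_m)$.

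\step{2}{The computation.}
For $\rho\in\Hit(2,S_m)$, use a projective coordinate with $\gamma^+=\infty$, $\gamma^-=0$ and $v<0<x<y$, exchanging $J_2$ and $J_3$ if necessary. Let
$$
b_0=[\infty;0;x;v],\qquad b_1=[\infty;x;y;0],\qquad b_2=[\infty;0;x;y].
$$
As functions on $\Hit(2,S_m)$, we have $b_2=y/x>1$ and $b_1=1/(1-b_2)$. For $t>0$ and $z\in\{v,x\}$, put
$$
\Psi(z,t)=F(\infty z,\infty t)-F(0z,\infty t)-F(\infty z,0t)+F(0z,0t).
$$
The same alternating sum of linking numbers vanishes. Subtracting it gives
$$
\Psi(z,t)=[0z,\infty t]\,(1-t/z)+[\infty z,0t]\,(1-z/t).
$$
Thus $\Psi(v,t)=0$. Up to a global sign, $\Psi(x,t)$ equals $1-x/t$ for $t\geq x$ and $t/x-1$ for $t\leq x$; that is, $\Psi(x,xe^s)=\int_0^se^{-|\sigma|}\dd\sigma$. By \eqref{eq:w}, for $t,t'>0$,
$$
\w(b_0,[\infty;0;t;t'])=\Psi(x,t)-\Psi(x,t').
$$

By Step 1 and Lemma \ref{lem:rays}, only $\Gamma_m\cap\langle\gamma\rangle$ contributes to the series for $b_0$ and $b_2$. Therefore
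$$
\left|\frac{\{b_0,b_2\}_{S_m}}{b_0\,b_2}\right|=\int_0^{\log b_2}\sum_{k\in\mathbb Z}e^{-|\sigma+k\ell|}\,\dd\sigma\geq\frac{\log b_2}{\sinh(\ell/2)}.
$$
Now $\dd\log|b_1|=\frac{b_2}{1-b_2}\dd\log b_2$ and $b_2\log b_2\geq b_2-1$. We conclude that
$$
|\E_{S_m,\rho}(b_0,b_1)|\geq\frac1{\sinh(\ell/2)}-16,
$$
which is unbounded. \qed

\section{Sequences of subgroups: proof of Theorem \ref{theo:C}}

Since $\Gamma_0$ is discrete, (1) means that $r(S_m)\to\infty$. It implies (2) by Theorem \ref{theo:A}.

Let $\rho\in\Hit(n,S_0)$. For two monomials, $\E_{S_m,\rho}(b_0,b_1)$ is the sum over $\Gamma_m\setminus\{1\}$ of the terms $\w(b_0,\gamma b_1)$, which are absolutely summable over $\Gamma_0$. Hence (1) implies (3), by dominated convergence and bilinearity. Each of (2) and (3) implies (4).

Assume now (4), and suppose that some $\gamma\neq1$ belongs to $\Gamma_m$ for infinitely many $m$. For these $m$, the cross fractions $b_1$ and $\gamma^kb_1$ define the same function on $\Hit(n,S_m)$. Thus
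$$
\w(b_0,\gamma^kb_1)-\w(b_0,b_1)=\E_{S_m,\rho}(b_0,b_1)-\E_{S_m,\rho}(b_0,\gamma^kb_1).
$$
For fixed $k$ the right hand side tends to $0$ in measure, because $\gamma^k$ is a diffeomorphism of the circle. So, almost everywhere, $\w(b_0,b_1)=\w(b_0,\gamma^kb_1)$ for all $k$.

If no vertex is fixed by $\gamma$, the vertices of $\gamma^kb_1$ converge to $\gamma^+$, and $\w(b_0,\gamma^kb_1)=0$ for $k$ large. Hence $\w=0$ almost everywhere. However, by Proposition \ref{pro:six}, $\w$ does not vanish on the open set where $x',X',x,y,Y',y',X,Y$ are cyclically ordered. This contradiction proves (1). \qed

\section{Opers: proof of Theorem \ref{theo:D}}

In this section, we first prove the convergence of the brackets, and then construct the approximating representations.

\subsection{Convergence of the brackets}
If $\rho_m$ converges to $D$, the functions $\w$ attached to $\rho_m$ converge almost everywhere to the one attached to $D$. They are bounded by $16$, so the convergence holds in $L^1(\nu^8)$. By \cite[Theorem 10.7.2]{L18}, the limit is $\{b_0,b_1\}_{DS}/(b_0b_1)$. If $r(S_m)\to\infty$, then $\Vert\E_{S_m,\rho_m}\Vert_1\to0$ by Theorem \ref{theo:A}. This proves the second assertion of Theorem \ref{theo:D}.

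\subsection{Approximation by bending}
We use the generalised twist, or bending, deformations of Goldman \cite{G86}. For a systematic study of the shearing of Frenet curves, see Sun, Wienhard and Zhang \cite{SWZ}. We identify $\bH$ with $\mathbb R\cup\{\infty\}$.

\step{1}{Piecewise Veronese curves.}
Let $\xi$ be the osculating flag curve of $D$. Choose a basis in which $\xi(0)$ is the standard flag $\mathsf f$ and $\xi(\infty)$ is the opposite flag. By transversality, $\xi(t)=u(t)\mathsf f$ for $t\in\mathbb R$, with $u(t)$ lower triangular and unipotent. The derivative of the $k$-th osculating space spans the $(k+1)$-th modulo the $k$-th. Hence
$$
u^{-1}\dot u=\mathsf N(c(t)),\qquad\text{where }\ \mathsf N(c)=\sum_{i=1}^{n-1}c_iE_{i+1,i},
$$
and the $c_i$ are continuous and nowhere zero. Changing the signs of the basis vectors, we assume $c_i>0$. The choice $c=\mathbf 1=(1,\ldots,1)$ gives a Veronese curve $\xi_0(t)=\exp(t\mathsf N(\mathbf 1))\mathsf f$, which is the limit curve of an $n$-Fuchsian representation $\rho_0$ of $\Gamma_0$.

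Fix $m$. Replace $c$ by a nearby positive step function, with jumps $w_1<\cdots<w_L$ in $(-m,m)$, so that the resulting curve is $(1/m)$-close to $\xi$ on $[-m,m]$. For a constant positive $c$, the matrix $\mathsf N(c)$ is conjugate to $\mathsf N(\mathbf 1)$ by a positive diagonal matrix. So on the successive intervals the new curve equals $g_0\xi_0,\ldots,g_L\xi_0$, where the $g_l$ are lower triangular with positive diagonal. The element $h_l=g_{l-1}^{-1}g_l$ has positive eigenvalues, and it fixes $\xi_0(w_l)$ and $\xi_0(\infty)$.

\step{2}{Bending.}
Pairs of fixed points of elements of $\Gamma_0$ are dense. Choose $\gamma_l\in\Gamma_0$ with $\gamma_l^+$ close to $w_l$ and $\gamma_l^-$ close to $\infty$, such that $m<\gamma_L^-<\cdots<\gamma_1^-$. Their axes are nested and disjoint.

Conjugating $h_l$ by the image of an element of $\mathsf{PSL}_2(\mathbb R)$ close to the identity, we get an element $h'_l$ of the identity component of the centraliser of $\rho_0(\gamma_l)$. Put $g'_l=g_0h'_1\cdots h'_l$. If the approximations are close enough, $g'_l\xi_0$ is $(2/m)$-close to $\xi$ on $[\gamma_l^+,\gamma_{l+1}^+]$ for $0\leq l\leq L$. Here $\gamma_0^+$ and $\gamma_{L+1}^+$ stand for $-m$ and $m$.

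Let $B$ be a ball about $o$ of radius at least $m$ whose interior meets the $L$ axes. High powers of the $\gamma_l$ are in Schottky position, with half planes disjoint from $B$. Lemma \ref{lem:scott} gives a finite covering in which the axes project to disjoint simple closed geodesics, no other lift of which meets $B$. Let $\Omega_0,\ldots,\Omega_L$ be the successive components of the complement of all the lifts which meet $B$.

Bend $\rho_0$ along the $l$-th geodesic by $h'_l$, for all $l$. The resulting representation $\rho_m$ is joined to $\rho_0$ by a path, hence is Hitchin. After a conjugation, it equals $g'_l\rho_0(g'_l)^{-1}$ on the stabiliser of $\Omega_l$. Attracting points of this stabiliser are dense in $\partial_\infty\Omega_l$. So the limit curve of $\rho_m$ equals $g'_l\xi_0$ on $\partial_\infty\Omega_l$.

Put $Z_m=\bigcup_l\partial_\infty\Omega_l$. The limit curve of $\rho_m$ is then $(2/m)$-close to $\xi$ on $Z_m\cap[-m,m]$. The complementary arcs of $Z_m$ are cut off by geodesics which miss $B$, so their lengths tend uniformly to $0$. Passing to a further covering does not change the limit curve, and by residual finiteness we may thus assume that $r(S_m)\geq m$.

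\step{3}{Convergence of the cross ratios.}
Let $b$ be a cross fraction with distinct vertices. Surround these by four small disjoint arcs with endpoints in $\mathbb R$, and approximate the endpoints by points of $Z_m$. By Proposition \ref{pro:mono}, $b(\rho_m)$ lies between the least and the greatest of the sixteen values obtained by moving each vertex to one of its two approximate endpoints. By Step 2, these values converge to the corresponding values for $D$. The latter are arbitrarily close to $b(D)$ when the arcs are small. Hence $b(\rho_m)\to b(D)$. \qed

\end{document}
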